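# Trees of conditions and Borel\* sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Borel\* subsets of the generalized Baire space ${}^\kappa\kappa$ can be exactly the $\Delta^1_1$ sets. This can be forced for any uncountable $\kappa=\kappa^{<\kappa}$ with $2^\kappa=\kappa^+$, for instance $\omega_1$ under GCH, preserving cofinalities and adding no bounded subsets of $\kappa$. The main tool is a tree of conditions indexed by the positions of a game. The same iteration makes the non-stationary ideal on an inaccessible cardinal $\Delta_1$-definable.

## Annotated Content

**Section 0: Introduction.** We state the problem and the answer, and review the background.

**Section 1: Complete forcing notions.** We define *steerable* forcing notions. They are complete off a stationary set $S$. On $S$ they are complete unless a fixed guess lies on one of a given list of trees.

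**Section 2: An example.** We force a certificate that a tree has no branch.

**Section 3: The iteration theorem.** Steerability is preserved in $(<\kappa)$-support iterations (3.3). We then grade branchless trees by the forcing notions which keep them branchless.

**Section 4: Trees of conditions.** We show that the tree of partial strategies in a game has no higher grade than the tree of positions (4.7).

**Section 5: The Axiom and its applications.** We force an axiom which gives Borel\* $=\Delta^1_1$, and then treat the non-stationary ideal.

## 0. Introduction

Throughout, $\kappa=\kappa^{<\kappa}$ is uncountable.

**Problem we address 0.1.** Is it consistent that every Borel\* subset of ${}^\kappa\kappa$ is $\Delta^1_1$?

Mekler and Väänänen [MV] proved $\Delta^1_1\subseteq\text{Borel}^*\subseteq\Sigma^1_1$ for $\kappa=\omega_1$; see [FHK] for general $\kappa$. In $L$ the second inclusion is an equality and the first is proper [FHK]. Consistently both are proper [HK]. Whether the first can be an equality is the remaining case; see [FHK], [HK] and the problem list [KLLS].

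The closest earlier results known to us concern particular sets. The club filter on $\omega_1$ can be $\Delta^1_1$ ([MS], corrected in [HR]). So can the $\mu$-club filters [FHK] and, by forcing over $L$, the club filter on a successor cardinal [FWZ]. We treat all Borel\* sets at once.

**Theorem 0.2.** *Assume $2^\kappa=\kappa^+$. There is a $\kappa^+$-cc forcing notion of size $\kappa^+$ which adds no sequences of ordinals of length $<\kappa$ and forces $\mathrm{Borel}^*=\Delta^1_1$ in ${}^\kappa\kappa$.*

In particular, for $\kappa=\omega_1$ the equality is independent of ZFC + GCH.

We use two ideas of Shelah [Sh]. One is to iterate forcing notions which are complete off a stationary set with fat complement [Sh, §B.5]. The other is the tree of conditions [Sh, §§A.3, B.7]: one prepares a condition for every possible value of information that is not yet available. Here that information is the course of a game.

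The plan is as follows. Given a game, we either force a winning strategy or certify that there is none. The difficulty is that a forcing which adds a strategy may invalidate certificates issued earlier. We replace it by a tree of its conditions, indexed by the positions. This still adds a strategy, and it respects the earlier certificates.

Three other ideas are adapted from earlier work. The certificates are a variant of the embeddings into the canary tree of [MS]. The decreasing classes of allowed forcing notions in 3.4 resemble those of Hoffelner [Ho]. The analysis of quotients in 4.5 is related to Schlicht's construction of perfect sets of generics with well-behaved quotients [Sc].

### 0.1 Background: Borel\* sets

Fix a one-to-one enumeration $\bar a=\langle a_\gamma:\gamma<\kappa\rangle$ of $H(\kappa)$, and write $\#a_\gamma=\gamma$.

**Definition 0.3.**

1. A *tree* is a possibly empty subset of ${}^{<\kappa}\kappa$ or of ${}^{<\kappa}(\kappa\times\kappa)$, closed under initial segments. A *branch* always has length $\kappa$.
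2. A *clock* is a nonempty tree $t\subseteq{}^{<\kappa}\kappa$ closed under increasing unions of length $<\kappa$.
3. A *game on $t$* is a triple $\mathcal G=(t,t_{\rm II},X)$, where $t_{\rm II}$ is a set of non-maximal nodes and $X$ is a set of leaves. A play starts at the root and takes unions at limits. Player II chooses an immediate successor at nodes of $t_{\rm II}$, and player I does so at the other non-maximal nodes. A strategy of II is *winning* if no play following it ends in a leaf outside $X$.
4. A set $B\subseteq{}^\kappa\kappa$ is *Borel\** if there are a branchless clock $t$, a set $t_{\rm II}$ and basic open sets $O_\ell$ for the leaves $\ell$, such that $x\in B$ iff II has a winning strategy in $\mathcal G_x=(t,t_{\rm II},\{\ell:x\in O_\ell\})$.

The $\Sigma^1_1$ sets are the projections of closed sets. Equivalently, they are the sets $\Sigma_1$-definable over $H(\kappa^+)$ with parameters. A set is $\Delta^1_1$ if it and its complement are $\Sigma^1_1$. By the inclusions quoted above, our task is to make the complement of every Borel\* set $\Sigma^1_1$.

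**Definition 0.4.** Read $u\in{}^{<\kappa}\kappa$ as the partial strategy which plays $u(\gamma)$ at $a_\gamma$ whenever $a_\gamma\in t_{\rm II}$. The tree $U_{\mathcal G}$ consists of those $u$ whose moves are legal and for which no play ending outside $X$ has all the moves of II prescribed by $u$.

In every extension with the same $H(\kappa)$, the branches of $U_{\mathcal G}$ code exactly the winning strategies of II.

### 0.2 Background: forcing

As in [Sh], $p\le q$ means that $q$ is stronger. *Distributive* means that no sequences of ordinals of length $<\kappa$ are added.

**Fact 0.5.** *Let $\dot G$ be an $R$-name for a $V$-generic filter on $Q$, and let $G$ be its value in some generic extension. Let $R/G$ consist of the $u\in R$ which force no member of $G$ out of $\dot G$.*

1. *If $D\in V$ is dense in $R$, then $D\cap(R/G)$ is dense in $R/G$. The $R/G$-generic filters over $V[G]$ are the $R$-generic filters $H$ over $V$ with $\dot G^H=G$.*
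2. *Let $Z\subseteq R$ be in $V$ and let $q_0\in G$. If every $q\ge q_0$ is forced into $\dot G$ by a member of $Z$, then $Z$ meets $R/G$.*

*Proof.* Part (1) is standard. If (2) fails, some $q\ge q_0$ forces that $Z$ misses the quotient. Take $u\in Z$ forcing $q\in\dot G$, and a generic $H\ni u$. Then $q\in\dot G^H$ and $u\in R/\dot G^H$, a contradiction. ∎

### 0.3 Notation

*Small* means of size $<\kappa$. A sequence $w$ of pairs is written $(w^0,w^1)$.

A tree $W\subseteq{}^{<\kappa}(\kappa\times\kappa)$ *has tag $v$ at $\gamma$* if $w^0(\gamma)=v$ for all $w\in W$ of length $>\gamma$. A *pattern above $\delta$* is a small partial function $e$ from $[\delta,\kappa)$ to $\kappa$. The tree $W$ *follows* $e$ if it has tag $e(\gamma)$ at each $\gamma\in\operatorname{dom}e$.

## 1. Complete forcing notions

**Definition 1.1.** Let $S\subseteq\kappa$.

1. A *model* is a small $N\prec(H(\kappa^+),\in)$ with $\bar a\in N$ and $\delta_N:=N\cap\kappa\in\kappa$.
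2. A *chain of models* is an increasing continuous sequence of models $N_j$ with $\langle N_k:k\le j\rangle\in N_{j+1}$. It *contains* $x$ if $x\in N_0$. It is *free* if $\delta_{N_j}\notin S$ for all limit $j$.
3. A *tower* is a chain of models of length $\kappa$, indexed as $\bar M=\langle M_\gamma:\gamma\in E\rangle$, where $E$ is a club and $\delta_{M_\gamma}=\gamma$.

A small element of a model is a subset of it. Every $x\in H(\kappa^+)$ is contained in a tower.

**Our Assumptions.** We have $2^\kappa=\kappa^+$, $S\subseteq\{\delta<\kappa:\operatorname{cf}\delta=\omega\}$, $\diamondsuit(S)$, and

$(\circledast)$ every $x\in H(\kappa^+)$ is contained in free chains of models of all lengths $<\kappa$.

**Definition 1.2.** Let $N$ be a model and $Q\in N$ a forcing notion.

1. A filter $g$ on $Q\cap N$ is *$N$-generic* if it meets every dense subset of $Q$ that belongs to $N$. It *forces* a statement if one of its members does.
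2. A *bound* of $g$ is a condition forcing $g\subseteq\dot G_Q$.
3. A condition is *decisive for $N$* if, for each dense $D\in N$, it forces some particular member of $D$ into $\dot G_Q$.

We use the following standard observations freely.

- A bound of an $N$-generic filter forces that $N[\dot G_Q]$ is a model with the same $\delta_N$.
- If $Q$ is distributive, the conditions decisive for $N$ are dense.
- Let $j$ be a limit index in a chain of models. Suppose $p_k\in N_j$ $(k<j)$ increase, and $p_k$ is decisive for $N_k$ for all large $k$. Then the members of $Q\cap N_j$ which some $p_k$ forces into $\dot G_Q$ form an $N_j$-generic filter.
- Hence, if a tower contains a distributive $Q$ and $\delta$ is a limit point of $E$ of cofinality $\omega$, then every $p\in Q\cap M_\delta$ belongs to an $M_\delta$-generic filter.

When we choose conditions $p_j$ along a chain of models, we take the first suitable one in a well-ordering belonging to $N_0$. This ensures $\langle p_k:k\le j\rangle\in N_{j+1}$.

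**Proposition 1.3.** *If $2^\kappa=\kappa^+$, then Our Assumptions hold after adding a Cohen function $d:\kappa\to2$, with $S=\{\delta:\operatorname{cf}\delta=\omega,\ d(\delta)=1\}$.*

*Proof.* The cardinal arithmetic and $\diamondsuit(S)$ are standard. For $(\circledast)$, take a long chain of models, with a last element, containing a given condition $p$ and a name $\dot x$. Choose increasing $p_j\ge p$ decisive for $N_j$. At a limit $j$ the earlier conditions have a union with domain $\delta_{N_j}$, so we may demand $p_j(\delta_{N_j})=0$. The last condition forces that $\langle N_j[d]:j\text{ limit}\rangle$ is a free chain containing $\dot x$. ∎

**Proposition 1.4.** *There are $f_\delta\in{}^\delta(\kappa\times\kappa)$ for $\delta\in S$, and $S_\alpha\subseteq S$ for $\alpha<\kappa^+$, such that:*

1. *If $\delta\in S_\alpha$, then $\#(f_\delta\restriction\gamma)<\delta$ for all $\gamma<\delta$.*
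2. *$S_\alpha\cap S_\beta$ is bounded in $\kappa$ for $\alpha\ne\beta$.*
3. *Let $\alpha<\kappa^+$ and $x,Q,\dot y\in H(\kappa^+)$, where $Q$ is distributive and $\dot y$ names a function $\kappa\to\kappa\times\kappa$. For each $p\in Q$ there are a model $N\ni x,Q,\dot y$ with $\delta=\delta_N\in S_\alpha$, and an $N$-generic $g\ni p$ which forces $f_\delta\restriction\gamma\subseteq\dot y$ for each $\gamma<\delta$.*

*Proof.* Fix distinct $z_\alpha\subseteq\kappa$ for $\alpha<\kappa^+$. Use $\diamondsuit(S)$ to guess at $\delta$ an ordered set $Q^\delta\subseteq\delta$, sets $D^\delta_i\subseteq\delta$ $(i<\delta)$, a relation $Y^\delta\subseteq\delta\times\delta$ and a set $z^\delta\subseteq\delta$.

Call $\delta$ *used* if some filter $g$ on $Q^\delta$ meets every $D^\delta_i$ and
$$\{a_\gamma:(q,\gamma)\in Y^\delta\text{ for some }q\in g\}$$
is the set of proper initial segments of some $f\in{}^\delta(\kappa\times\kappa)$. In that case choose such a pair $(g_\delta,f_\delta)$. Otherwise let $f_\delta$ be arbitrary. Let $S_\alpha$ consist of the used $\delta$ with $z^\delta=z_\alpha\cap\delta$. Then (1) and (2) hold.

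For (3), assume $Q\subseteq\kappa$ and take a tower containing the data. Let $D_0=\{p\}$, and let $D_i$ $(0<i<\kappa)$ list the dense subsets of $Q$ in the union of the tower. Put $(q,\gamma)\in Y$ if $q$ forces that $a_\gamma$ is an initial segment of $\dot y$.

Choose $\delta\in S$, a limit point of $E$, at which $(Q,\bar D,Y,z_\alpha)$ is guessed and such that the dense sets in $M_\delta$ are exactly the $D_i$ with $0<i<\delta$. An $M_\delta$-generic filter containing $p$ shows that $\delta$ is used. Then $M_\delta$ and $g_\delta$ are as required. ∎

These $f_\delta$ and $S_\alpha$ are now fixed, and we keep them in all extensions.

**Definition 1.5.** Let $Q\in H(\kappa^+)$.

1. A *list* for $Q$ is a sequence $\langle(\dot\alpha_i,\dot W_i):i\in I\rangle\in H(\kappa^+)$ of pairs of $Q$-names. Here $\dot W_i$ names a subtree of ${}^{<\kappa}(\kappa\times\kappa)$, and $\dot\alpha_i$ names an ordinal $<\kappa^+$, called its *level*.
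2. Let $g$ be $N$-generic, where $N$ contains the list, and let $\delta=\delta_N$. We say $g$ is *blocked by* $i\in I\cap N$ if $g$ forces $\dot\alpha_i=\alpha$ for some $\alpha$ with $\delta\in S_\alpha$, and forces $f_\delta\restriction\gamma\in\dot W_i$ for each $\gamma<\delta$. It is *blocked* if it is blocked by some $i$.
3. $Q$, with its list, is *steerable* if it is distributive and there is a *witness* $x\in H(\kappa^+)$ with the following property. For every model $N$ containing $x$, $Q$ and the list, and every $N$-generic $g$:

   (a) if $g$ is blocked, it has no bound;

   (b) if $g$ is not blocked and $e$ is a pattern above $\delta_N$, then some bound of $g$ forces that $\dot W_i$ follows $e$ for all $i\in I\cap N$.

Nothing is blocked when $\delta_N\notin S$. Steerability is invariant under dense embeddings and is kept when $Q$ is restricted above a condition. So, when convenient, we take $Q$ separative with universe a subset of $\kappa$. Adding empty trees, we may also take $I=\kappa$. The trivial forcing, with the empty list, is steerable.

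**Proposition 1.6.** *Let $Q$ be steerable.*

1. *Let $\bar M$ be a tower containing $Q$. Each $q\in Q$ belongs to $M_\gamma$-generic filters for arbitrarily large $\gamma\in E\setminus S$.*
2. *$Q$ preserves $(\circledast)$.*

*Proof.* (1) Take a free chain $\langle N_j:j\le\omega\rangle$ containing $\bar M$, $q$ and a given ordinal below $\kappa$. Then $\gamma=\delta_{N_\omega}\notin S$ is a limit point of $E$ of cofinality $\omega$, and $q\in M_\gamma$.

(2) Argue as in 1.3, using a free chain which contains the list and a witness. At limit steps use 1.5(3)(b). ∎

## 2. An example

**Definition 2.1.** Let $\beta<\kappa^+$ and let $U\subseteq{}^{<\kappa}\kappa$ be a tree.

1. $\beta$ is *sound* if $\{\delta\in S_\beta:y\restriction\delta=f_\delta\}$ is stationary for every $y:\kappa\to\kappa\times\kappa$.
2. A *$\beta$-certificate for $U$* is a pair $(c,C)$, with $c\in{}^\kappa\kappa$ and $C$ a club, such that

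   $(*)$ there is no $\delta\in C\cap S_\beta$ with $f^0_\delta=c\restriction\delta$ and $f^1_\delta\restriction\gamma\in U$ for all $\gamma<\delta$.
3. The forcing notion $Q_{\beta,U}$ consists of the pairs $(c,C)$ satisfying $(*)$, where $c\in{}^{<\kappa}\kappa$ and $C$ is a closed subset of $\operatorname{dom}(c)+1$. It is ordered by end extension in both coordinates. Its list has one tree, of level $\beta$, namely
$$\dot W=\{w:w^0\subseteq\dot c,\ w^1\in U\}.$$

If $\beta$ is sound and $U$ has a $\beta$-certificate $(c,C)$, then $U$ has no branch. Indeed, for a branch $u$, the pair $(c,u)$ would not be guessed anywhere on $C\cap S_\beta$.

**Proposition 2.2.** *$Q_{\beta,U}$ is steerable and adds a $\beta$-certificate for $U$.*

*Proof.* We can extend $c$ arbitrarily and add large successor ordinals to $C$. So the generic pair is a certificate.

For distributivity, given a small sequence of dense open sets, meet them one at a time along a free chain, with $\max C_j\ge\delta_{N_j}$. At a limit $j$, take unions and add the point $\delta_{N_j}\notin S$.

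Let $g$ be $N$-generic and $\delta=\delta_N$. The unions of the coordinates of $g$ are a function $c$ on $\delta$ and a club $C$ of $\delta$. Any bound forces that $\delta$ is in the generic club. Also, $(c,C\cup\{\delta\})$ satisfies $(*)$ exactly when $g$ is not blocked. This gives (a). For (b), extend $c$ so that it includes the pattern. ∎

## 3. The iteration theorem

**Definition 3.1.** For a separative $Q$ on a subset of $\kappa$, let $\hat Q$ be the set of small subsets of $Q$ having an upper bound, ordered by inclusion. It is forcing equivalent to $Q$.

By the *iteration* $\langle P_\eta:\eta\le\xi\rangle$ of $\langle\dot Q_\eta:\eta<\xi\rangle$ we mean the $(<\kappa)$-support iteration of the $\hat Q_\eta$. A condition is *flat* if each coordinate is the canonical name of a ground model set. Let $F_\eta$ be the set of flat conditions of $P_\eta$.

Flat conditions may be viewed as small subsets of $\eta\times\kappa$, ordered by inclusion. So $F_\eta\in H(\kappa^+)$ for $\eta<\kappa^+$.

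**Remark 3.2.** Let $\dot Q$ be a $P$-name for a steerable forcing notion. Let $N$ contain $P$ and names for $\dot Q$, its list and a witness. Let $g$ be $N$-generic for $P*\dot Q$. By the usual analysis of two-step iterations, any bound of the first part of $g$ forces that the second part is $N[\dot G_P]$-generic. That part is blocked exactly when $g$ is blocked by an entry of the list of $\dot Q$. The reason is that, by 1.4(1), all the statements involved have parameters in $N$, and so are decided by $g$.

**Theorem 3.3.** *Let $P_\xi$, with $\xi<\kappa^+$, be an iteration of steerable forcing notions. Then $F_\xi$ is dense in $P_\xi$. It is steerable, with the concatenation of the lists of the iterands as its list.*

*Proof.* We use induction on $\xi$. Density and distributivity are immediate at successor steps, so let $\xi$ be a limit. This part follows [Sh, §B.5]. All chains of models below contain the $F_\eta$ and names for the iterands, their lists and witnesses.

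**Claim 3.3.1.** *Let $j$ be a limit index in a free chain, and let $p_k\in F_\xi\cap N_j$ $(k<j)$ increase. Suppose that, for every $\eta$ in the support of some $p_k$, the condition $p_k\restriction(\eta+1)$ is decisive for $N_k$ for all large $k$. Then $u=\bigcup_kp_k\in F_\xi$.*

*Proof of the claim.* We show by induction that $u\restriction\eta$ is a condition. Only the step from $\eta$ to $\eta+1$, for $\eta$ in the support, needs an argument. The $p_k\restriction(\eta+1)$ generate an $N_j$-generic filter, and $u\restriction\eta$ bounds its first part. By 3.2, and since $\delta_{N_j}\notin S$, the condition $u\restriction\eta$ forces that $u(\eta)$ has a bound in $\dot Q_\eta$.

**Claim 3.3.2.** *For $p\in P_\xi$ and a model $N$ containing these data, there is a flat $p'\ge p$ such that $p'\restriction\eta$ is decisive for $N$ for all $\eta\in N\cap\xi$.*

*Proof of the claim.* If $\operatorname{cf}\xi=\kappa$, apply the inductive hypothesis to some $\zeta<\xi$ above $N\cap\xi$ and the support of $p$.

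Otherwise let $\langle\xi_j:j\le\theta\rangle$ be increasing and continuous, with $\theta=\operatorname{cf}\xi$ and $\xi_\theta=\xi$. We may assume that each $p(\eta)$ is an $F_\eta$-name in $H(\kappa^+)$. Take a free chain $\langle N_j:j\le\theta\rangle$ containing $p$, $N$ and this sequence.

Choose increasing $p_j\in F_{\xi_j}$ $(j<\theta)$ with $p_j\ge p\restriction\xi_j$, such that $p_j\restriction\eta$ is decisive for $N_j$ whenever $\eta\in N_j$ and $\eta\le\xi_j$. This is possible by the inductive hypothesis and, at limit steps, by 3.3.1. By 3.3.1 again, the union of all the $p_j$ is as required.

So $F_\xi$ is dense. For distributivity, given a small sequence of names for ordinals, decide them one at a time along a free chain. At step $j$ apply 3.3.2 to $N_j$, and at limit steps use 3.3.1.

Finally let $\xi$ be arbitrary, and let $g$ be $N$-generic for $F_\xi$. If $g$ is blocked by an entry from step $\eta$, then by 3.2 a bound of $g$ would contradict clause (a) for $\dot Q_\eta$.

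If $g$ is not blocked and $e$ is a pattern above $\delta_N$, define $q\in P_\xi$ with support $N\cap\xi$ by recursion. By 3.2, $q\restriction\eta$ forces that $g(\eta)=\bigcup_{p\in g}p(\eta)$ has a bound as in clause (b) for $e$. Let $q(\eta)$ name the set $g(\eta)$ with such a bound added. Any flat extension of $q$ verifies (b). ∎

By a *universe* we mean $V$ or an extension of $V$ by a steerable forcing notion. By 1.6(2), $(\circledast)$ holds in every universe, so 1.6, 2.2 and 3.3 apply there. A steerable extension of a universe is a universe.

**Definition 3.4.** By recursion on $\alpha<\kappa^+$ we define, in every universe:

1. $Q$ is *$\alpha$-admissible* if it is steerable and forces that each listed tree of level $\beta<\alpha$ is $\beta$-safe.
2. A tree is *$\alpha$-safe* if every $\alpha$-admissible forcing notion forces that it has no branch.

**Remark 3.5.** This recursion refers to forcing extensions, so we explain how to formalize it. All the objects involved lie in $H(\kappa^+)$, and $H(\kappa^+)^{V[G]}=H(\kappa^+)[G]$ for the forcing notions considered.

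For an $L_{\infty,\omega}$-formula $\varphi$, the usual forcing clauses give an $L_{\infty,\omega}$-formula saying that $q$ forces $\varphi$; a conjunction is forced when every conjunct is. Such formulas also define each fixed ground model parameter and the relation $N\prec H(\kappa^+)$. Thus 3.4 builds in $V$, for each $\alpha$, one formula which defines $\alpha$-safety in the $H(\kappa^+)$ of every universe. In particular, safety depends only on the universe, and not on how it is presented as an extension.

For $\beta\le\alpha$, every $\alpha$-admissible forcing notion is $\beta$-admissible, and every $\beta$-safe tree is $\alpha$-safe. A safe tree has no branch. If a tree is not $\alpha$-safe then, restricting above a condition, some $\alpha$-admissible forcing notion forces that it has a branch.

**Proposition 3.6.** *In every universe:*

1. *An iteration of length $<\kappa^+$ of $\alpha$-admissible forcing notions is $\alpha$-admissible.*
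2. *An $\alpha$-safe tree remains $\alpha$-safe after $\alpha$-admissible forcing.*
3. *If $U$ is $\beta$-safe, then $Q_{\beta,U}$ is $\alpha$-admissible for all $\alpha$.*

*Proof.* We prove (1) and (2) by induction on $\alpha$, for all universes together.

In (1), the iteration is steerable by 3.3. A tree of level $\beta<\alpha$ listed at step $\eta$ is $\beta$-safe after that step. The initial part adds no small sequences, so the remainder is equivalent to an iteration of the remaining iterands, which are $\beta$-admissible. By (1) and (2) for $\beta$, the tree stays $\beta$-safe.

If (2) failed, a two-step iteration of $\alpha$-admissible forcing notions could add a branch to the tree, contrary to (1).

For (3), $Q_{\beta,U}$ is $\beta$-admissible because it lists no smaller level. So $U$ stays $\beta$-safe. Hence so is $\dot W$, since a branch of $\dot W$ gives a branch of $U$. ∎

## 4. Trees of conditions

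Work in any universe, which we call $V$ in this section. Fix a clock $t$ and a separative steerable $Q$ with list $\langle(\dot\alpha_i,\dot W_i):i<\kappa\rangle$. Fix also a tower $\langle M_\gamma:\gamma\in E\rangle$ containing these and a witness.

We attach a partial generic filter $g_r$ to each position $r\in t$, with instructions $e_r$ for its continuations. The instruction $*$ makes the listed trees record which continuation was taken.

**Definition 4.1.** A *system* is a sequence $p=\langle(h_r,g_r,e_r):r\in s\rangle$, where $s\subseteq t$ is closed under initial segments, such that:

(α) $h_r\in E$, $r\in M_{h_r}$, and $g_r$ is $M_{h_r}$-generic for $Q$. If $r\subseteq r'$, then $h_r\le h_{r'}$ and $g_r\subseteq g_{r'}$.

(β) $e_r$ is a partial function from $[h_r,\kappa)$ to $\kappa\cup\{*\}$. If $r\subseteq r'$, then $e_r\cup e_{r'}$ is a function.

(γ) Suppose $r\subseteq r'$ are in $s$, $i<h_r$ and $\gamma\in\operatorname{dom}(e_r)\cap h_{r'}$. Then $g_{r'}$ forces that $\dot W_i$ has tag $v$ at $\gamma$, where
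$$v=\begin{cases}e_r(\gamma)&\text{if }e_r(\gamma)\ne *,\\ \#r''&\text{if }e_r(\gamma)=*\text{ and }r''\subseteq r'\text{ is shortest with }h_{r''}>\gamma.\end{cases}$$

A *path* is a nonempty linearly ordered subset $A$ of $s$. Put $h_A=\sup_{r\in A}h_r$ and $g_A=\bigcup_{r\in A}g_r$. If $h_A<\kappa$, then $g_A$ is $M_{h_A}$-generic.

The forcing notion $Q^t$ consists of the systems in which $s$ and all $e_r$ are small, and

(δ) $g_A$ is not blocked, for every path $A$.

A stronger condition enlarges $s$ and the $e_r$, and keeps the old $h_r$ and $g_r$.

The union of a directed set of conditions is a system. For a system $p$, a node $r\in s$ and $i<h_r$, let
$$W^p_{i,r}=\{w:\text{for some }r'\supseteq r\text{ in }s,\ w\in M_{h_{r'}}\text{ and }g_{r'}\text{ forces }w\in\dot W_i\}.$$
The list of $Q^t$ is indexed by $\kappa\times t$. Its tree $\dot W_{i,r}$ is the tree above for the generic system, and its level is the value which $g_r$ gives to $\dot\alpha_i$. If $i\ge h_r$, the tree is empty and has level $0$.

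**Proposition 4.2.** *Every condition of $Q^t$ has an extension whose domain includes a given small subset of $t$. For $r$ in its domain, it also has extensions with $e_r(\gamma)=*$ for arbitrarily large $\gamma$.*

*Proof.* For the second assertion, take $\gamma$ above all the $h_{r'}$ and all the $\operatorname{dom}(e_{r'})$.

For the first, let $s'\supseteq s$ be small and closed under initial segments. Consider a minimal $r\in s'\setminus s$, and let $A$ be the set of its proper initial segments. If $A=\emptyset$, choose any $q\in Q$ and put $h_A=0$. Otherwise take $\bigcup_{r'\in A}e_{r'}\restriction[h_A,\kappa)$ and replace each $*$ by $\#r$. This is a pattern $e$ above $h_A$. By (δ) there is a bound $q$ of $g_A$ forcing that all $\dot W_i$ with $i<h_A$ follow $e$.

By 1.6(1), take $h\in E\setminus S$ above $h_A$ with $s'\subseteq M_h$, and an $M_h$-generic $g\ni q$. Assign $(h,g,\emptyset)$ to every node of $s'$ extending $r$. Do this for each minimal $r$.

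Clause (γ) at the new nodes follows from the choice of $q$ when $\gamma\ge h_A$. When $\gamma<h_A$, it follows from (γ) at a sufficiently high node of $A$. A path containing a new node has union $g$ for one of the chosen filters, and $g$ is not blocked since $h\notin S$. ∎

**Proposition 4.3.** *Let $p$ be a system, and let $\delta\le\kappa$ be a limit ordinal greater than all its $h_{r'}$. Let $i<h_r$, and suppose $e_r(\gamma)=*$ for cofinally many $\gamma<\delta$. Suppose $y$ has length $\delta$ and all its proper initial segments lie in $W^p_{i,r}$.*

*Then there is a path $A$ of extensions of $r$, with $h_A=\delta$, such that $g_A$ forces each proper initial segment of $y$ into $\dot W_i$.*

*Proof.* Let $\gamma<\delta$ with $e_r(\gamma)=*$, and let $r'$ witness that some initial segment of $y$ of length $>\gamma$ is in $W^p_{i,r}$. By (γ), $y^0(\gamma)=\#r_\gamma$, where $r_\gamma\subseteq r'$ is shortest with $h_{r_\gamma}>\gamma$. So $r_\gamma$ does not depend on $r'$.

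One $r'$ serves for any two such ordinals $\gamma$. Hence the $r_\gamma$ form a path $A$. They extend $r$, and $h_A=\delta$.

Given $\zeta<\delta$, take such a $\gamma>\zeta$ with $y\restriction\zeta\in M_{h_{r_\gamma}}$. The filter $g_{r_\gamma}$ decides whether $y\restriction\zeta\in\dot W_i$. It is included in $g_{r'}$ for $r'$ as above, so it decides positively. ∎

**Proposition 4.4.** *$Q^t$ is steerable.*

*Proof.* Clearly $Q^t\in H(\kappa^+)$. For distributivity, meet the given dense open sets along a free chain containing the data, with $t\cap N_j\subseteq\operatorname{dom}p_j$. At a limit $j$, the union is a small system, and we must check (δ). A path with $h_A<\delta_{N_j}$ is included in $t\cap M_{h_A}$, and so in the domain of an earlier condition. A path with $h_A=\delta_{N_j}\notin S$ has $g_A$ not blocked.

Now let $N$ be a model containing $Q^t$ and the tower, let $\delta=\delta_N$, and let $\mathbf g$ be $N$-generic for $Q^t$. Let $p$ be its union. By 4.2, its domain is $t\cap N$, each $h_r$ is below $\delta$, and each $e_r$ has domain within $\delta$ and takes the value $*$ cofinally often. For $w,r\in N$ and $i<h_r$, the filter $\mathbf g$ forces $w\in\dot W_{i,r}$ iff $w\in W^p_{i,r}$. So 4.3 and 1.4(1) give:

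$(\boxtimes)$ $\mathbf g$ is blocked by $(i,r)$ iff $i<h_r$ and there is a path $A$ of extensions of $r$, with $h_A=\delta$, such that $g_A$ is blocked by $i$.

By 4.2, a path with $h_A<\delta$ lies in the domain of a member of $\mathbf g$. Thus $p$ satisfies (δ) iff $\mathbf g$ is not blocked.

If $\mathbf g$ has a bound, then that bound forces some condition in the generic filter to have domain including $t\cap N$, with the same $h_r$ and $g_r$ as $p$. So (δ) holds for $p$. This proves (a).

If $\mathbf g$ is not blocked and $e$ is a pattern above $\delta$, add $e$ to every $e_r$ in $p$. The result is a condition, since all the $h_r$ are below $\delta$. By (γ), it forces that every $\dot W_{i,r}$ with $(i,r)\in N$ follows $e$. This proves (b). ∎

Later forcing may add a branch to $t$. We next show that such a branch selects a generic filter for $Q$, over which the rest of the extension is steerable.

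**Proposition 4.5.** *Let $\dot Q'$ be forced to be steerable. Let $R$ be $Q^t*\dot Q'$, possibly restricted above a condition, and let $\dot b$ be an $R$-name for a branch of $t$. Put $\dot G_b=\bigcup_{\gamma<\kappa}g_{\dot b\restriction\gamma}$. Form the* reduced list *from the list of $R$ by replacing $\dot W_{i,r}$ with the empty tree whenever $r\subseteq\dot b$. Then:*

1. *$\dot G_b$ is forced to be $Q$-generic over $V$.*
2. *If $G$ is its value, then in $V[G]$ the quotient $R/G$ is steerable with the reduced list.*

*Proof.* We take $R$ in a form of size $\le\kappa$. Let $N$ be a model containing all the data, let $\delta=\delta_N$, and let $\mathbf g$ be $N$-generic for $R$. Let $p$ be the union of its first coordinates. Let $A^*$ be the path of those $r\in t\cap N$ which $\mathbf g$ forces to lie on $\dot b$. It has one node of each length $<\delta$, so $h_{A^*}=\delta$.

**Claim 4.5.1.** *Suppose $\mathbf g$ is not blocked for the reduced list, $q$ is a bound of $g_{A^*}$, and $e$ is a pattern above $\delta$. Then some bound of $\mathbf g$ forces that $q\in\dot G_b$ and that all trees of the reduced list with index in $N$ follow $e$.*

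*Proof of the claim.* Consider a path $A$ with $h_A=\delta$. If $A\subseteq A^*$, then $g_A=g_{A^*}$ has a bound, so it is not blocked. Otherwise, if $g_A$ were blocked by $i$, we could choose $r\in A\setminus A^*$ with $h_r>i$. By $(\boxtimes)$, the entry $(i,r)$ of the reduced list would block $\mathbf g$. Hence $p\in Q^t$.

Add $e$ to $e_r$ for every $r\in(t\cap N)\setminus A^*$. Since $t$ is a clock, $r^*=\bigcup A^*$ belongs to $t$. Add $r^*$ to the domain with value $(h,g,\emptyset)$, where $h\in E\setminus S$, $r^*\in M_h$, and $g$ is an $M_h$-generic filter containing $q$.

The result $p'$ is a condition. Indeed, the instructions at nodes of $A^*$ concern only ordinals below $\delta$, so (γ) at $r^*$ follows from (γ) along $A^*$. The condition $p'$ forces that $\dot W_{i,r}$ follows $e$ whenever $r\in(t\cap N)\setminus A^*$.

By 3.2, $p'$ forces that the second part of $\mathbf g$ has a bound in $\dot Q'$ as in 1.5(3)(b) for $e$. Together they give a bound of $\mathbf g$. It forces $r^*\subseteq\dot b$, and hence $q\in\dot G_b$. This proves the claim.

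(1) Given a condition of $R$ and a dense open $D\subseteq Q$, choose $N$ with $\delta\notin S$ and $\mathbf g$ containing the condition. Nothing is blocked at $\delta$, so $g_{A^*}$ has a bound $q\in D$. Apply the claim.

(2) The quotient is distributive because $R$ is. Fix in $V$ a tower $\bar M'$ containing all the data, and use $(G,\bar M')$ as the witness.

In $V[G]$, let $N^*$ be a model containing the witness, let $\delta=\delta_{N^*}$, and let $\mathbf g$ be $N^*$-generic for $R/G$. Put $N=M'_\delta$. Then $N\subseteq N^*$, and the two models contain the same conditions of $R$ and the same indices of the list. Since $\mathbf g$ is small, it belongs to $V$. By 0.5(1) it is $N$-generic for $R$.

If $\mathbf g$ is blocked for the reduced list, it is blocked for the list of $R$. Then no $R$-generic filter includes it, so it has no bound in $R/G$.

Suppose it is not blocked, and let $e$ be a pattern above $\delta$. Every member of $g_{A^*}$ is forced into $\dot G_b$ by a member of $R/G$, so $g_{A^*}\subseteq G$. As $g_{A^*}\in V$, it has a bound $q_0\in G$.

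Let $Z\in V$ be the set of bounds of $\mathbf g$ in $R$ which force all trees of the reduced list with index in $N$ to follow $e$. By the claim, every $q\ge q_0$ is forced into $\dot G_b$ by a member of $Z$. By 0.5(2), $Z$ meets $R/G$, as required. ∎

**Theorem 4.6.** *If $t$ is $\beta$-safe and $Q$ is $\beta$-admissible, then $Q^t$ is $\alpha$-admissible for every $\alpha<\kappa^+$.*

*Proof.* We use induction on $\alpha$. The case $\alpha=0$ is 4.4, and limit steps are immediate.

Suppose $Q^t$ is $\alpha$-admissible but not $(\alpha+1)$-admissible. Then some condition forces that a certain $\dot W_{i,r}$ has level $\alpha$ and is not $\alpha$-safe. So there is a name $\dot Q'$ for an $\alpha$-admissible forcing notion such that $R=Q^t*\dot Q'$, restricted above that condition, forces a branch $\dot y$ through $\dot W_{i,r}$. By 3.6(1), $R$ is $\alpha$-admissible.

Apply 4.3 with $\delta=\kappa$ to the generic system. We get a name $\dot b$ for a branch of $t$ through $r$, such that $\dot G_b$ forces every proper initial segment of $\dot y$ into $\dot W_i$.

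*Case 1: $\alpha\ge\beta$.* Then $R$ is $\beta$-admissible and forces a branch through $t$. This contradicts the $\beta$-safety of $t$.

*Case 2: $\alpha<\beta$.* Let $G$ be the value of $\dot G_b$ in an $R$-generic extension. By 4.5 it is $Q$-generic. Since $g_r\subseteq G$, the tree $W=\dot W_i^G$ has level $\alpha$. As $Q$ is $\beta$-admissible, $W$ is $\alpha$-safe in $V[G]$.

In $V[G]$, the quotient $R/G$ is steerable with the reduced list. Each of its generic extensions is an $R$-generic extension of $V$. There, each nonempty tree of the reduced list occurs in the list of $R$ with the same level. Hence $R/G$ is $\alpha$-admissible, by 3.5 and the $\alpha$-admissibility of $R$. But it forces that $\dot y$ is a branch of $W$, a contradiction. ∎

**Conclusion 4.7.** *Let $\mathcal G$ be a game on a $\beta$-safe clock $t$. If $U_{\mathcal G}$ is $\alpha$-safe for some $\alpha<\kappa^+$, then it is $\beta$-safe.*

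*Proof.* Otherwise some $\beta$-admissible $Q$ forces that $\dot\sigma$ is a winning strategy of II. Form $Q^t$ with a tower that also contains $\dot\sigma$. In the extension by $Q^t$, for $r\in t_{\rm II}$, let $\sigma'(r)$ be the value that $g_r$ forces for $\dot\sigma(r)$. This value exists because $r\in M_{h_r}$.

Suppose a play following $\sigma'$ ends in the leaf $\ell$. The filter $g_\ell$ is not blocked, so it has a bound in $Q$. It includes $g_r$ for every $r\subseteq\ell$, so that bound forces that the same play follows $\dot\sigma$. Hence $\ell\in X$.

Thus $\sigma'$ is winning, and $Q^t$ forces a branch through $U_{\mathcal G}$. By 4.6, $U_{\mathcal G}$ is not $\alpha$-safe for any $\alpha$. ∎

## 5. The Axiom and its applications

**Definition 5.1.** $\mathrm{Ax}_\kappa$ is the following statement.

> For every branchless clock $t$ there is a sound $\beta<\kappa^+$ such that, for every game $\mathcal G$ on $t$, either II has a winning strategy or $U_{\mathcal G}$ has a $\beta$-certificate.

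**Theorem 5.2.** *Under Our Assumptions, some distributive $\kappa^+$-cc forcing notion of size $\kappa^+$ forces $\mathrm{Ax}_\kappa$.*

*Proof.* We define an iteration of length $\kappa^+$, and an increasing continuous sequence of ordinals $\alpha_\xi<\kappa^+$ with $\alpha_0=0$. Write $\mathbf V_\xi$ for the extension by $P_\xi$.

Since $|F_\xi|\le\kappa$ and $2^\kappa=\kappa^+$, we can use the following bookkeeping. Stage $\xi$ presents a pair $(U,\beta)$, with $U\subseteq{}^{<\kappa}\kappa$ a tree in $\mathbf V_\xi$ and $\beta<\kappa^+$. Every such pair from an intermediate extension is presented cofinally often. In $\mathbf V_\xi$ we choose $Q_\xi$ as follows.

(i) If $U$ is not $\alpha_\xi$-safe, $Q_\xi$ is an $\alpha_\xi$-admissible forcing notion which forces a branch through $U$.

(ii) If $U$ is both $\alpha_\xi$-safe and $\beta$-safe, $Q_\xi=Q_{\beta,U}$.

(iii) Otherwise $Q_\xi$ is trivial.

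In each case $Q_\xi$ is $\alpha_\xi$-admissible, using 3.6(3) for (ii). In $V$, choose $\beta_\xi\ge\alpha_\xi$ above every possible value of a level in the list of $F_{\xi+1}$; there are at most $\kappa$ such values. Put $\alpha_{\xi+1}=\beta_\xi+1$.

By 3.3, $F_{\kappa^+}$ is dense in $P_{\kappa^+}$. Two flat conditions which agree on their common support are compatible. So the $\Delta$-system lemma gives the $\kappa^+$-cc. Consequently every sequence of ordinals of length $\le\kappa$ appears in some $\mathbf V_\xi$ with $\xi<\kappa^+$, and the forcing is distributive.

**Claim 5.2.1.** *Each $\beta=\beta_\xi$ is sound in $\mathbf V_{\kappa^+}$.*

*Proof of the claim.* Let $\xi<\eta<\kappa^+$ and $p\in F_\eta$. Let $\dot y$ and $\dot C$ be $F_\eta$-names for a function $\kappa\to\kappa\times\kappa$ and a club.

A listed tree of level $\beta$ must come from a step after $\xi$. By 3.6(1), the iteration from $\xi+1$ to $\eta$ is $(\beta+1)$-admissible. So $F_\eta$ forces that all its listed trees of level $\beta$ are branchless.

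By 1.4(3), take $N$ and an $N$-generic $g\ni p$ such that $\delta=\delta_N\in S_\beta$ and $g$ forces each proper initial segment of $f_\delta$ to be one of $\dot y$. We arrange that $N$ contains $\dot C$, $\beta$, the list, a witness and $\langle S_\alpha:\alpha<\alpha_\eta\rangle$.

By 1.4(2) and elementarity, $\delta\notin S_\alpha$ for every $\alpha\in N\cap\alpha_\eta$ other than $\beta$. So only a tree of level $\beta$ could block $g$. For any such tree with index in $N$, genericity gives $\gamma<\delta$ such that $g$ forces $\dot y\restriction\gamma$ out of the tree. Hence $g$ is not blocked. A bound of $g$ forces $\delta\in\dot C$ and $\dot y\restriction\delta=f_\delta$. This proves the claim.

Now let $t$ be a branchless clock in $\mathbf V_{\kappa^+}$, and let $\xi$ be a stage at which it is presented. Case (i) did not occur, so $t$ is $\alpha_\xi$-safe in $\mathbf V_\xi$. By 3.6 it is $\alpha_\xi$-safe, and hence $\beta_\xi$-safe, in every $\mathbf V_\eta$ with $\xi\le\eta<\kappa^+$.

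Let $\mathcal G$ be a game on $t$ in which II has no winning strategy in $\mathbf V_{\kappa^+}$. Take $\eta>\xi$ such that $\mathcal G\in\mathbf V_\eta$ and $(U_{\mathcal G},\beta_\xi)$ is presented at stage $\eta$. Again case (i) did not occur, so $U_{\mathcal G}$ is $\alpha_\eta$-safe in $\mathbf V_\eta$. By 4.7 it is $\beta_\xi$-safe there. So case (ii) occurred, and a $\beta_\xi$-certificate was added. ∎

**Conclusion 5.3.** *$\mathrm{Ax}_\kappa$ implies $\mathrm{Borel}^*=\Delta^1_1$. Hence Theorem 0.2 holds.*

*Proof.* Let $B$ be defined by the games $\mathcal G_x$ on a branchless clock $t$, and take $\beta$ from the axiom. As $\beta$ is sound, a tree with a $\beta$-certificate has no branch. Therefore
$$x\notin B\iff\text{there is a $\beta$-certificate for }U_{\mathcal G_x}.$$
The right side is $\Sigma_1$ over $H(\kappa^+)$, with parameters $\bar a$, $\langle f_\delta:\delta\in S_\beta\rangle$ and the code of $B$. So $B$ is $\Delta^1_1$.

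For Theorem 0.2, force first as in 1.3 and then as in 5.2. ∎

The last application extends the theorem of [FWZ] from successor cardinals to inaccessible cardinals.

**Conclusion 5.4.** *Assume $V=L$, and let $\kappa$ be inaccessible and not weakly compact. Some distributive $\kappa^+$-cc forcing notion preserves all stationary subsets of $\kappa$ and makes the non-stationary ideal on $\kappa$ $\Delta_1$-definable over $H(\kappa^+)$ with parameters. In particular, if $\kappa$ is Mahlo it remains so.*

*Proof.* By Jensen [Je], there is a non-reflecting stationary $S\subseteq\kappa$ of ordinals of cofinality $\omega$, and $\diamondsuit(S)$ holds. Since $\kappa$ is inaccessible, every subset of a model in a tower belongs to the next model. So any closed set of indices with no limit point in $S$ gives a free chain. Non-reflection now gives $(\circledast)$.

We show that, in any universe, a steerable $Q$ preserves every stationary $X\subseteq\kappa$. Take a tower containing $Q$, its list, a witness, a condition $p$ and a name for a club. Let $E^*$ be the set of limit points of $E$ of cofinality $\omega$ outside $S$; it is unbounded by the proof of 1.6(1). Choose a limit point $\delta\in X$ of $E^*$. It suffices to find an $M_\delta$-generic $g\ni p$ which is not blocked, since a bound of $g$ forces $\delta$ into the club.

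If $\delta\notin S$, non-reflection gives a free chain with union $M_\delta$. Choose decisive conditions along it, as in 1.6(2).

If $\delta\in S$, put $p_0=p$. Choose $\gamma_n\in E^*$ increasing to $\delta$, and $M_{\gamma_n}$-generic filters $g_n\ni p_n$. Each $g_n$ belongs to $M_\delta$. Let $p_{n+1}\in M_\delta$ be a bound of $g_n$ which forces all $\dot W_i$ with $i<\gamma_n$ to have at $\gamma_n$ a fixed tag in $\{0,1\}\setminus\{f^0_\delta(\gamma_n)\}$. Then $g=\bigcup_ng_n$ is not blocked.

Now use the iteration of 5.2. It preserves stationary sets, by 3.3 and the chain condition.

For $X\subseteq\kappa$, let $U_X$ be the tree of increasing continuous sequences in $\kappa\setminus X$ of length $<\kappa$. It has a branch iff $X$ is non-stationary. If $X$ is stationary in the final extension, then $U_X$ is $0$-safe in every intermediate extension containing $X$. So it receives a $\beta_0$-certificate by case (ii). As $\beta_0$ is sound, $X$ is stationary iff $U_X$ has a $\beta_0$-certificate. Thus stationarity is $\Sigma_1$, and non-stationarity is $\Sigma_1$ by definition. ∎
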